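\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Metric projections in $H^p$ for all $0<p<\infty$, and optimal polynomial approximants that vanish in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be an inner function and $t=|J(0)|$. For $p\ge1$, the $p$-th power of the distance in $H^p$ from $1$ to the invariant subspace $JH^p$ is known to be $1-t^2$. We prove that for every $0<p<\infty$ it lies between $\min\{1-t^2,\lambda_p\log(1/t)\}$ and $1-t^2$, where $\lambda_p=\inf_{s>0}(e^{ps}-e^{(p-2)s})/s$, and that both bounds are best possible for each $p$ and $t$. Thus, when $p<1$, the distance formula holds for all $J$ with $|J(0)|=t$ exactly when $t$ does not exceed an explicit threshold. Below the threshold, the metric projection is unique and has the same form as for $p>1$. The proof uses an obstacle problem in place of duality. We also show that for every $p\ne2$ with $1<p<\infty$, optimal polynomial approximants in $H^p$ can vanish in the open unit disk. This disproves a conjecture of B\'en\'eteau, Cheng, Felder, Khavinson, Manolaki and Maronikolakis.
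\end{abstract}

\section{Introduction}

Let $\D$ be the unit disk, $\T$ its boundary, and $m$ normalized Lebesgue measure on $\T$. For $0<p<\infty$, let $H^p$ be the Hardy space, with $\|f\|_p^p=\int_\T|f|^p\,dm$ (see \cite{Duren}). If $1<p<\infty$ and $f\in H^p$ satisfies $f(0)\neq0$, there is a unique $q$ minimizing $\|1-qf\|_p$ over the space $\mathcal P_n$ of polynomials of degree at most $n$. It is called the $n$-th \emph{optimal polynomial approximant} (OPA) to $1/f$, and is written $q_{n,p}[f]$. In $H^2$, OPAs have no zeros in $\overline\D$ \cite{Chui,BKLSS}. For other $p$, bounds on their zeros were obtained in \cite{Cent,CCF,CF,Six}, where it was left open whether the zeros can enter the disk.

As $n\to\infty$, the products $q_{n,p}[f]f$ tend to the metric projection of $1$ onto the shift-invariant subspace generated by $f$. By Beurling's Theorem, which is valid for $0<p<\infty$, this subspace is $JH^p$, where $J$ is the inner factor of $f$. B\'en\'eteau, Cheng, Felder, Khavinson, Manolaki and Maronikolakis \cite[Theorem 3.4]{Six} proved that for $1<p<\infty$ the projection and the distance are
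\begin{equation}\label{known}
g_p^*=1-\bigl(1-\overline{J(0)}J\bigr)^{2/p},\qquad \dist_{H^p}(1,JH^p)^p=1-|J(0)|^2 .
\end{equation}
These formulas also follow, for $1\le p<\infty$, from Bessonov's description of minimal interpolants \cite[Section 5]{Bes}, which extends the work of Macintyre and Rogosinski \cite{MR}. Both approaches depend on convexity and duality, and neither applies when $p<1$. That range is posed as a problem in \cite[Section 5]{Six}. We address the following questions.
\begin{itemize}
\item[-] For which $p$ and $J$ does \eqref{known} remain true?
\item[-] Where it fails, what are the optimal bounds for the distance in terms of $|J(0)|$?
\item[-] Can an OPA in $H^p$ vanish in $\D$?
\end{itemize}

The first two answers involve the constant
\begin{equation}\label{lambdap}
\lambda_p:=\inf_{s>0}\frac{e^{ps}-e^{(p-2)s}}{s}=\inf_{s>0}\,2e^{(p-1)s}\,\frac{\sinh s}{s}.
\end{equation}
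For $p\ge1$ we have $\lambda_p=2$. For $p<1$ the infimum is attained and $0<\lambda_p<2$. The ratio $(1-t^2)/\log(1/t)$ increases from $0$ to $2$ on $(0,1)$. Let $t_p\in(0,1]$ be the point at which it equals $\lambda_p$, so that $t_p=1$ exactly when $p\geq1$. For example, $\lambda_{1/2}\approx1.33$ and $t_{1/2}\approx0.64$. We shall prove the sharp inequalities
\[
\min\Bigl\{1-|J(0)|^2,\ \lambda_p\log\frac1{|J(0)|}\Bigr\}\le \dist_{H^p}(1,JH^p)^p\le1-|J(0)|^2 .
\]
The two sides agree precisely when $|J(0)|\le t_p$. The answer to the third question is yes, for every $p\neq2$ in $(1,\infty)$.

Proving sharp $H^p$ inequalities by means of subharmonic minorants is a classical method \cite{Pich,Ess}. The minorants used here solve the obstacle problem of Hele-Shaw flow \cite{Sakai,Gus} with weight $|w|^{p-2}$. The associated domains are power-weighted quadrature domains, as studied in \cite{DLS,GM}, and the function $S$ below is a version of their Schwarz function. We prove what we need about them directly.

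The plan is as follows.
\begin{itemize}
\item[-] Section \ref{prelim} contains an inequality for the capacity of compact subsets of the line.
\item[-] In Section \ref{dist} we use it to prove the distance bounds, their sharpness, and the uniqueness of the projection.
\item[-] In Section \ref{opa} we construct OPAs with zeros in $\D$. This section is independent of the previous two.
\item[-] Section \ref{final} lists what remains open.
\end{itemize}

\section{Preliminaries: Green Functions and a Capacity Inequality}\label{prelim}

We use standard potential theory as presented in \cite{Ran}. For a domain $\Omega$ with non-polar boundary, $g_\Omega$ denotes the (positive) Green function and $\omega^\Omega_z$ the harmonic measure at $z$. Let $E\subset\C$ be compact and non-polar, with $\Omega=\widehat\C\setminus E$ connected. For finite $x,z\in\Omega$,
\begin{align}
g_\Omega(x,\infty)&=\int\log|x-s|\,d\omega^\Omega_\infty(s)-\log\capa E,\label{green1}\\
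g_\Omega(z,x)&=\int\log|z-s|\,d\omega^\Omega_x(s)-\log|z-x|+g_\Omega(x,\infty).\label{green2}
\end{align}
The next inequality is an equality when $E$ is an interval. Its proof is a comparison of Dirichlet integrals of the kind familiar from extremal length.

\begin{Lemma}\label{cap}
Let $E\subset\R$ be compact and non-polar, let $\Omega=\widehat\C\setminus E$, and let $x<\min E$. Then
\[
\int (s-x)\,d\omega^\Omega_x(s)\ \ge\ 2\capa(E)\,\sinh g_\Omega(x,\infty).
\]
\end{Lemma}

\begin{proof}
Translate so that $x=0$. Put $\sigma=\int s\,d\omega_0^\Omega(s)$, $N=g_\Omega(0,\infty)$, $\tau=e^{-N}$, and
\[
\Theta(z)=N+\int\log(1-s/z)\,d\omega_0^\Omega(s),\qquad z\in\widehat\C\setminus[0,\max E].
\]
By \eqref{green2}, $\re\Theta=g_\Omega(\cdot,0)$. Near infinity, $\Theta(z)=N-\sigma/z+O(z^{-2})$. The sets $\{s\in\R:\dist(s,E)\le1/n\}$ decrease to $E$, and their capacities and Green functions converge to those of $E$. By the expansion of $\Theta$, the corresponding values of $\sigma$ converge too. We may therefore assume that $E$ is a finite union of nondegenerate intervals.

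In the upper half-plane, $0<\im\Theta<\pi$. As a function of $\zeta=1/z$, which ranges over the lower half-plane, $\Theta$ has derivative $-\int s(1-s\zeta)^{-1}d\omega_0^\Omega(s)$. This has positive imaginary part, so $\Theta$ is injective there, since a half-plane is convex. By symmetry, $B=e^{-\Theta}$ maps $\C\setminus\R$ injectively into $\D$. Let
\[
u=\log\left|\frac{1-\tau B}{B-\tau}\right|,\qquad u_L=\min\{u,L\}\quad(L>0).
\]
We have $u(\bar z)=u(z)$, and $B$ continues analytically from above across every point of $\R\setminus E$. Hence $u_L$ extends to a locally Lipschitz function on $\Omega$. It tends to $0$ on $E$, because $|B|\to1$ there. The function $\min\{-\log|w|,L\}$ has Dirichlet integral $2\pi L$ over $\D$, so the injectivity of $B$ gives
\[
\int_\Omega|\nabla u_L|^2\,dx\,dy\le2\pi L .
\]

Let $G=g_\Omega(\cdot,\infty)$. Since $B=\tau+\tau\sigma/z+O(z^{-2})$,
\[
\lim_{z\to\infty}(u-G)=c:=\log\frac{2\capa(E)\sinh N}{\sigma}.
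\]
Fix $\varepsilon>0$ and put $L'=L-c+\varepsilon$. For large $L$ we have $u_L=L$ on $\{G\ge L'\}$. On $\{0<G<L'\}$, the harmonic function with the boundary values of $u_L$ is $LG/L'$, and its Dirichlet integral is $2\pi L^2/L'$. Dirichlet's principle gives $L^2/L'\le L$, that is, $c\le\varepsilon$. Thus $c\le0$, as required.
\end{proof}

\section{Distances from $1$ to invariant subspaces}\label{dist}

Throughout this section, $0<p<\infty$ is fixed.

\subsection{An obstacle problem}

For $\lambda>0$, let $U_\lambda$ be the largest subharmonic function on $\C$ lying below
\[
\psi_\lambda(w)=|w|^p-\lambda\log|w-1|,
\]
and put
\[
V_\lambda=U_\lambda+\lambda\log|w-1|,\qquad D_\lambda=\{w:V_\lambda(w)<|w|^p\}.
\]
We also set $V_0=|w|^p$. The subscript is dropped when $\lambda$ is fixed. The first lemma collects standard facts about obstacle problems.

\begin{Lemma}\label{obst}
Let $\lambda>0$.
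\begin{enumerate}
\item[(a)] $U_\lambda$ exists and is continuous. The set $D_\lambda$ is a bounded domain containing $1$, and $U_\lambda$ is harmonic in $D_\lambda$.
\item[(b)] $V_\lambda$ is $C^1$ on $\C\setminus\{0,1\}$, and $|w||\nabla V_\lambda(w)|\to0$ as $w\to0$.
\item[(c)] For $w\neq1$, the function $\mu\mapsto V_\mu(w)$ is non-increasing and continuous on $[0,\infty)$. For $w\in D_\lambda\setminus\{1\}$ and $\mu>0$,
\begin{align}
V_\lambda(w)+\lambda g_{D_\lambda}(w,1)&=\int|\zeta|^p\,d\omega^{D_\lambda}_w(\zeta),\label{rep}\\
V_\mu(w)&\le V_\lambda(w)-(\mu-\lambda)g_{D_\lambda}(w,1).\label{super}
\end{align}
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $k(w)=1+\frac12\log|w-1|$ for $|w|\le2$, and let $k$ be the maximum of this expression and $\log|w|$ for $|w|>2$. Then $k$ is subharmonic and equals $\log|w|$ for $|w|\ge10$. Let $\chi(x)=e^{px}$ for $x\ge\log R$, continued to the left by its tangent line. Take $R$ so large that $\chi(\log10)\le0$ and $pR^p\ge2\lambda$. Then $\chi\circ k-\lambda\log|w-1|$ is a subharmonic minorant of $\psi$ that equals $\psi$ for $|w|\ge R$.

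The subharmonic minorants of $\psi$ are locally bounded above, by the maximum principle. Since $\psi$ is continuous with values in $(-\infty,\infty]$, the upper regularization of their supremum is again a minorant. So $U$ exists, and $D$ is open, bounded, and contains $1$. Poisson modification in small disks shows that $U$ is harmonic in $D$.

Let $a\notin D$, and let $\widetilde U$ be the Poisson modification of $U$ in a disk about $a$ on which $\psi$ oscillates by at most $\varepsilon$. Then $\widetilde U-\varepsilon$ is a minorant, so $\liminf_{w\to a}U(w)\ge\widetilde U(a)-\varepsilon\ge U(a)-\varepsilon$. Hence $U$ is continuous. On a component of $D$ not containing $1$, the function $|w|^p-V$ would be positive and subharmonic with zero boundary values. So $D$ is connected.

(b) On $\C\setminus\{1\}$, the function $|w|^p-V$ is continuous, non-negative, and subharmonic where it is positive. It is therefore subharmonic, and $0\le\Delta V\le p^2|w|^{p-2}$ on $\C\setminus\{1\}$. Locally, $V$ is thus a harmonic function plus the logarithmic potential of a density bounded by $p^2|w|^{p-2}$. Both claims follow, the second because $\int_{\D}|\zeta|^{p-2}|\zeta-w|^{-1}dA(\zeta)=o(1/|w|)$.

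(c) If $\mu<\lambda$, then $V_\lambda-\mu\log|w-1|$ is a subharmonic minorant of $\psi_\mu$, so $V_\lambda\le V_\mu$. Taking convex combinations of minorants shows that $\mu\mapsto V_\mu(w)$ is concave. A finite, concave, non-increasing function on $[0,\infty)$ is continuous.

The left side of \eqref{rep} is bounded and harmonic in $D_\lambda$, and it has boundary value $|\zeta|^p$ at every regular boundary point. This gives \eqref{rep}. Likewise, $V_\mu-V_\lambda+(\mu-\lambda)g_{D_\lambda}(\cdot,1)$ is subharmonic and bounded above in $D_\lambda$, with non-positive limits at the regular boundary points. This gives \eqref{super}.
\end{proof}

We do not need to know the shape of $D$, or even its connectivity, because $D$ has a natural conformal model. Define
\begin{equation}\label{Sdef}
S(w)=\frac2p\,w\,\frac{\partial V}{\partial w}=\frac1p\Bigl(r\frac{\partial V}{\partial r}-i\frac{\partial V}{\partial\theta}\Bigr),\qquad w=re^{i\theta},
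\end{equation}
with $S(0)=0$. By Lemma \ref{obst}, $S$ is continuous on $\C\setminus\{1\}$ and meromorphic in $D$. Its only pole is a simple one at $1$, with residue $\lambda/p$. Off $D$ we have $S=|w|^p$, since $|w|^p-V$ attains its minimum there.

\begin{Lemma}\label{model}
Let $\lambda>0$ and $E=\{|\zeta|^p:\zeta\in\partial D\}$. Then $S$ maps $D$ conformally onto $\Omega=\widehat\C\setminus E$, and $V(w)\ge V(|w|)$ for all $w$. The maximum $M(\lambda)$ of $V$ on $[0,1]$ is attained at a unique point $r(\lambda)$, and exactly one of the following holds:
\begin{enumerate}
\item[(i)] $M(\lambda)>0$, $\ r(\lambda)\in D\cap(0,1)$, $\ S(r(\lambda))=0$, and $0\notin\overline D$;
\item[(ii)] $M(\lambda)\le0$, $\ r(\lambda)=0$, $\ (0,1]\subset D$, and $S<0$ on $(0,1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $S(\partial D)=E$, the number of preimages in $D$ of a point of $\Omega$ is locally constant. It equals $1$ at $\infty$, hence throughout $\Omega$. As $S$ is open and $\Omega$ is dense, $S$ is injective on $D$. Suppose that $S(w)=S(\zeta)$ with $w\in D$ and $\zeta\in\partial D$. Points of $D$ close to $\zeta$ would then share their values with points close to $w$, which is impossible. Thus $S(D)=\Omega$. In particular, $E$ is non-polar.

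By symmetry $S(\bar w)=\overline{S(w)}$, so within $D$ the function $S$ is real only on $\R$. The preimage of the lower half-plane is connected and contains $1+i\varepsilon$ for small $\varepsilon>0$, so it lies in the upper half-plane. By reflection, $\im S\le0$ throughout the upper half-plane. Now \eqref{Sdef} gives $\partial V/\partial\theta\ge0$ for $0<\theta<\pi$, whence $V(w)\ge V(|w|)$.

Let $\rho\ge0$ be the least number with $(\rho,1]\subset D$. On $(\rho,1)$, the function $S(r)=rV'(r)/p$ is real and injective, so it decreases from $\rho^p$ to $-\infty$. If $\rho=0$, we obtain (ii). If $\rho>0$, then $V\le\rho^p=V(\rho)$ on $[0,\rho]$. So the maximum of $V$ is positive and is attained only at the zero of $S$ in $(\rho,1)$. Since $S$ takes the value $0$ only once on $\overline D$, and $S(0)=0$, we have $0\notin\overline D$.
\end{proof}

Lemma \ref{cap} now yields one inequality in each case.

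\begin{Proposition}\label{two}
In case {\rm(i)}, the number $N=g_D(r(\lambda),1)$ satisfies $M(\lambda)+\lambda N\ge1-e^{-2N}$. In case {\rm(ii)}, $\lambda\ge\lambda_p$.
\end{Proposition}

\begin{proof}
Let $r\in D\cap(0,1)$ satisfy $S(r)=-\varepsilon_r\le0$. Then $-\varepsilon_r<\min E$, and $N_r:=g_D(r,1)=g_\Omega(-\varepsilon_r,\infty)$. The map $S$ is conformal in $D$ and continuous up to $\partial D$, so it carries $\omega^D_w$ to $\omega^\Omega_{S(w)}$. By \eqref{rep} and \eqref{green1},
\[
\int(s+\varepsilon_r)\,d\omega^\Omega_{-\varepsilon_r}(s)=V(r)+\lambda N_r+\varepsilon_r,\qquad
\log\capa E+N_r=\int\log(|\zeta|^p+\varepsilon_r)\,d\omega_1^D(\zeta).
\]
Lemma \ref{cap} therefore gives
\begin{equation}\label{key}
V(r)+\lambda N_r+\varepsilon_r\ \ge\ (1-e^{-2N_r})\,e^{pA},\qquad A:=\int\log|\zeta|\,d\omega_1^D(\zeta).
\end{equation}

In case (i), take $r=r(\lambda)$. Then $\varepsilon_r=0$, and $A=0$ because $\log|\zeta|$ is harmonic near $\overline D$. This is the first claim.

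In case (ii), let $r\to0^+$. Then $V(r)\le0$ and $\varepsilon_r\to0$. The number $A$ is finite, since $A\ge0$ by subharmonicity. From
\[
N_r=\int\log|\zeta-r|\,d\omega^D_1(\zeta)-\log(1-r)
\]
and Fatou's lemma, we get $N_r\le A+o(1)$. Comparing $\Omega$ with $\widehat\C\setminus[0,\max E]$ shows that $N_r\ge c\sqrt{\varepsilon_r}$ for some $c>0$, so $\varepsilon_r/N_r\to0$. Dividing \eqref{key} by $N_r$, we obtain
\[
\lambda+o(1)\ \ge\ e^{-o(1)}\,\frac{e^{pN_r}(1-e^{-2N_r})}{N_r}\ \ge\ e^{-o(1)}\lambda_p .\qedhere
\]
\end{proof}

Next we let $\lambda$ vary. By Lemma \ref{obst}(c) and Dini's theorem, $V_\lambda(r)$ is jointly continuous on $[0,\infty)\times[0,1)$. It tends to $-\infty$ as $r\to1$, uniformly for $\lambda$ bounded away from $0$. So $M$ is non-increasing and continuous on $(0,\infty)$, and the unique maximizer $r(\lambda)$ is continuous as well. Since $V_0(r)=r^p$ and $M(\lambda)\le r(\lambda)^p$, both $M(\lambda)$ and $r(\lambda)$ tend to $1$ as $\lambda\to0$.

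Averaging over $|w|=2$ gives $V_\lambda(0)=U_\lambda(0)\le2^p-\lambda\log2$. Thus, for large $\lambda$, we have $0\in D_\lambda$ and case (ii) holds. Let $\lambda^*$ be the first zero of $M$. Then
\begin{equation}\label{star}
M(\lambda^*)=0,\qquad r(\lambda^*)=0,\qquad\lambda^*\ge\lambda_p,
\end{equation}
and $r(\lambda)$ takes every value in $[0,1)$ as $\lambda$ runs over $(0,\lambda^*]$.

\begin{Proposition}\label{lines}
For all $0<\lambda\le\lambda^*$ and $N>0$,
\[
M(\lambda)+\lambda N\ \ge\ \min\{1-e^{-2N},\ \lambda_pN\}.
\]
\end{Proposition}

\begin{proof}
Put $M(0)=1$, and let $\lambda$ minimize the left side over $[0,\lambda^*]$. If $\lambda=0$, the minimum is $1$. If $\lambda=\lambda^*$, it is at least $\lambda_pN$, by \eqref{star}. Otherwise case (i) holds, and $r(\mu)\in D_\lambda$ for $\mu$ near $\lambda$. By minimality and \eqref{super},
\[
M(\lambda)-(\mu-\lambda)N\ \le\ M(\mu)=V_\mu(r(\mu))\ \le\ M(\lambda)-(\mu-\lambda)\,g_{D_\lambda}(r(\mu),1).
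\]
Letting $\mu\to\lambda$ from each side gives $N=g_{D_\lambda}(r(\lambda),1)$. By Proposition \ref{two}, the minimum is at least $1-e^{-2N}$.
\end{proof}

\subsection{Sharp bounds and extremal functions}

We can now prove the main theorem. The case $J(0)=0$ is omitted, since the distance is then $1$ by subharmonicity.

\begin{Theorem}\label{main}
Let $0<p<\infty$ and $0<t<1$.
\begin{enumerate}
\item[(a)] Every inner function $J$ with $|J(0)|=t$ satisfies
\[
\min\Bigl\{1-t^2,\ \lambda_p\log\frac1t\Bigr\}\ \le\ \dist_{H^p}(1,JH^p)^p\ \le\ 1-t^2 .
\]
\item[(b)] The two bounds are, respectively, the infimum and the maximum of $\dist_{H^p}(1,JH^p)^p$ over all such $J$.
\item[(c)] If $t<t_p$, then $g_p^*=1-(1-\overline{J(0)}J)^{2/p}$ is the unique point of $JH^p$ nearest to $1$, and $g_p^*/J$ is outer.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $N=\log(1/t)$.

(a) As in \cite{Six}, the function $g_p^*$ lies in $JH^\infty$, and $\|1-g_p^*\|_p^p=\|1-\overline{J(0)}J\|_2^2=1-t^2$. This is the upper bound.

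Let $F=1-Jh$ with $h\in H^p$. If $|F(0)|\ge1$, then $\|F\|_p\ge1$. Otherwise $h(0)\ne0$, and we choose $\lambda\in(0,\lambda^*]$ with $r(\lambda)=|F(0)|$. The function $U=U_\lambda$ is continuous and subharmonic, and $|U(w)|\le C(1+|w|^p)$. Hence the circle means of $U\circ F$ increase to $\int_\T U(F)\,dm$. Also, $\log|h(0)|\le\int_\T\log|h|\,dm=\int_\T\log|1-F|\,dm$. Using $V(|w|)\le V(w)\le|w|^p$, we obtain
\begin{equation}\label{chain}
M(\lambda)+\lambda N\le V(F(0))+\lambda N=U(F(0))+\lambda\log|h(0)|\le\int_\T V(F)\,dm\le\|F\|_p^p .
\end{equation}
The lower bound follows from Proposition \ref{lines}.

(b) Let $b(z)=(t-z)/(1-tz)$. Every $F\in1+bH^p$ has $F(t)=1$. The standard estimate $|F(t)|^p(1-t^2)\le\|F\|_p^p$ then shows that $J=b$ attains the upper bound.

The two bounds coincide for $t\le t_p$, so suppose that $p<1$ and $t>t_p$. Let $s$ attain the infimum in \eqref{lambdap}. Then
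\[
\frac{1-e^{-2s}}{s}<\lambda_p<\frac{1-e^{-2N}}{N},
\]
and hence $N<s$. Put $\alpha=e^{-s}$ and
\begin{equation}\label{f0}
f_s(\zeta)=\frac\zeta\alpha\Bigl(\frac{1-\alpha^2}{1-\alpha\zeta}\Bigr)^{2/p}.
\end{equation}
Then $f_s(0)=0$, $f_s(\alpha)=1$, and $\|f_s\|_p^p=e^{ps}-e^{(p-2)s}=\lambda_ps$.

Fix $0<\kappa<N/s$ and $0<\varepsilon<\alpha$. Let $W$ be an outer function with $|W|=1$ on an arc of measure $\kappa$ and $|W|=\varepsilon$ on the rest of $\T$. Let $F_n=f_s(z^nW)$, and let $J_n$ be the inner factor of $\alpha-z^nW$. Then $1-F_n\in J_nH^\infty$. For $X$ continuous on $\T\cup\varepsilon\T$, the Riemann--Lebesgue lemma gives
\[
\int_\T X(z^nW)\,dm\ \longrightarrow\ \kappa\int_\T X(\zeta)\,dm+(1-\kappa)\int_\T X(\varepsilon\zeta)\,dm .
\]
Consequently,
\[
\log\frac1{|J_n(0)|}=\int_\T\log\Bigl|1-\frac{z^nW}{\alpha}\Bigr|\,dm\to\kappa s,\qquad \|F_n\|_p^p\to\kappa\lambda_ps+O(\varepsilon^p).
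\]
For large $n$ we have $|J_n(0)|>t$. Choose a Blaschke factor $b_n$ with $|b_n(0)J_n(0)|=t$, and let $G_n=(1-\overline{b_n(0)}b_n)^{2/p}$. Then $(1-F_n)(1-G_n)\in b_nJ_nH^p$. Since $\|\cdot\|_p^p$ is subadditive,
\[
\dist_{H^p}(1,b_nJ_nH^p)^p\le\|F_n+(1-F_n)G_n\|_p^p\le\|F_n\|_p^p+(1+\|f_s\|_\infty)^p\Bigl(1-\frac{t^2}{|J_n(0)|^2}\Bigr).
\]
Let $n\to\infty$, then $\varepsilon\to0$, and then $\kappa\to N/s$. The right side tends to $\lambda_pN$.

(c) By (a), $g_p^*$ is a nearest point. Let $Jh$ be any nearest point and put $F=1-Jh$. Then $\|F\|_p^p=1-t^2$, and equality holds throughout \eqref{chain}. It follows that $h$ is outer, $U\circ F$ is harmonic, and $V(F)=|F|^p$ almost everywhere on $\T$. By Proposition \ref{lines}, the line $x\mapsto M(\lambda)+\lambda x$ lies above the graph of $1-e^{-2x}$ near $x=N$, and it touches the graph at $N$. Therefore $\lambda=2t^2$ and $|F(0)|=r(2t^2)$.

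To identify $D=D_{2t^2}$, put $f(\zeta)=(1-t\zeta)^{2/p}$ and apply these observations to $J=b$ and $F=f\circ b$. We find that $r(2t^2)=f(t)$, that $(1-f)/\zeta$ has no zeros in $\D$, that $U\circ f$ is harmonic, and that $V\circ f=|f|^p$ on $\T$. So $V\circ f-2t^2\log|\zeta|$ is the Poisson integral of $|1-t\zeta|^2$, and
\[
|f|^p-V\circ f=t^2\bigl(|\zeta|^2-1-2\log|\zeta|\bigr).
\]
This is positive in $\D$ and zero on $\T$. Hence $f:\D\to D$ is proper. It takes the value $1$ once, so it is conformal. The same holds with $t$ replaced by any $t'\in(t,t_p)$. Thus $f$ is univalent near $\overline\D$, and $D$ is a Jordan domain.

We return to the general $F$, which is non-constant. The function $U$ is harmonic on the open set $F(\D)$, whereas $U=\psi$ is nowhere harmonic off $\overline D$. So $F(\D)\subset D$. The self-map $\beta=f^{-1}\circ F$ of $\D$ is $1-F$ times a bounded analytic function. Hence $\beta=Jk$ with $\|k\|_\infty\le1$, and $|\beta(0)|\le t$. The equation $|F(0)|=f(t)$ reads $|1-t\beta(0)|=1-t^2$, which forces $\beta(0)=t$. By the maximum principle $k\equiv t/J(0)$, and so $F=(1-\overline{J(0)}J)^{2/p}$.
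\end{proof}

\subsection{Some consequences}

The first corollary gives the exact range of validity of the distance formula, and the best substitute for it that is uniform in $J$.

\begin{Corollary}
The formula $\dist_{H^p}(1,JH^p)^p=1-|J(0)|^2$ holds for all inner $J$ with $|J(0)|=t\in(0,1)$ if and only if $t\le t_p$. In particular, it holds for all inner $J$ if and only if $p\ge1$. For all $p$ and $J$,
\[
\frac{\lambda_p}2\bigl(1-|J(0)|^2\bigr)\le\dist_{H^p}(1,JH^p)^p\le1-|J(0)|^2,
\]
and both constants are best possible.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{main}, noting that $\log(1/t)\ge(1-t^2)/2$ and that the ratio of the two sides tends to $1$ as $t\to1$.
\end{proof}

The constant $\lambda_p$ is also the best constant in an inequality for logarithmic means.

\begin{Corollary}
If $F\in H^p$ and $F(0)=0$, then $\lambda_p\int_\T\log|1-F|\,dm\le\|F\|_p^p$. The constant $\lambda_p$ cannot be increased.
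\end{Corollary}

\begin{proof}
By \eqref{star},
\[
0=U_{\lambda^*}(0)\le\int_\T U_{\lambda^*}(F)\,dm\le\|F\|_p^p-\lambda^*\int_\T\log|1-F|\,dm .
\]
The last integral is non-negative and $\lambda^*\ge\lambda_p$, so the inequality follows. For sharpness, take $F=f_s$ from \eqref{f0} with $s>0$ arbitrary. Jensen's formula gives $\int_\T\log|1-f_s|\,dm\ge s$.
\end{proof}

\section{Optimal polynomial approximants with zeros in $\D$}\label{opa}

In this section $1<p<\infty$. We use the criterion of James \cite{James}: an element $h$ of a subspace $X\subset L^p$ is the nearest point of $X$ to $1$ if and only if $\int|1-h|^{p-2}(1-\bar h)\,x=0$ for all $x\in X$. Accordingly, put
\[
\varphi(h)=h\,|1-h|^{p-2}(1-\bar h),\qquad\varphi(1)=0.
\]
We also use Lyapunov's convexity theorem in the following form \cite{DWW}. Let $v_1,\dots,v_n$ be integrable $\R^d$-valued functions on a finite non-atomic measure space, and let $\theta_j\ge0$ be measurable with $\sum\theta_j=1$. Then there is a measurable partition $A_1,\dots,A_n$ with $\sum\int_{A_j}v_j=\sum\int\theta_jv_j$.

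The hypothesis $p\ne2$ enters only through the next lemma.

\begin{Lemma}\label{triangle}
Let $p\ne2$. There are $\eta\in(0,1)$ and functions $e_1,e_2,e_3$, analytic and zero-free near $\overline\D$ with $e_j(0)=1$, with the following property. Whenever $|w-\frac12|\le\eta$, the triangle with vertices
\[
k_j(w)=\int_\T\varphi\bigl(we_j(\zeta)\bigr)\,dm(\zeta),\qquad j=1,2,3,
\]
contains the disk $\{|k|\le\eta\}$.
\end{Lemma}

\begin{proof}
By continuity, it suffices to make $0$ an interior point of the triangle for $w=\frac12$. Note that $\varphi(1-F)=|F|^{p-2}\bar F-|F|^p$.

Let $v=\zeta+i\zeta^2$ and $e_1=1-\varepsilon v$. Since $\int_\T v^2\bar v\,dm=-i$, the binomial series gives
\[
\im k_1(\tfrac12)=2^{1-p}\im\int_\T(1+\varepsilon v)^{p/2-1}(1+\varepsilon\bar v)^{p/2}\,dm=2^{1-p}\,\frac{p(p-2)}8\,\varepsilon^3+O(\varepsilon^4).
\]
Also $k_1(\frac12)\to2^{-p}$ as $\varepsilon\to0$. So for small $\varepsilon>0$, the point $k_1(\frac12)$ is non-real and has positive real part. With $e_2(\zeta)=\overline{e_1(\bar\zeta)}$, the point $k_2(\frac12)$ is its conjugate.

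Finally, let $e_3=e^{R\zeta}$ with $R>0$. Then $k_3(\frac12)$ is real by symmetry. It is negative for large $R$, because $\re\varphi$ is bounded above and tends to $-\infty$ at infinity.
\end{proof}

\begin{Theorem}\label{zeros}
Let $1<p<\infty$ and $p\ne2$. There is $\rho_p<1$ such that, for every $a$ with $\rho_p<|a|<1$, there are polynomials $f_n$ without zeros in $\overline\D$ for which $q_{1,p}[f_n]\to z-a$.
\end{Theorem}

\begin{proof}
By rotation we may take $0<a<1$. We first solve the problem on the torus $\T^2$, and then return to the circle by the usual substitution $\zeta=z^n$. Put
\[
g_0(z)=-\frac a{2(1-az)},\qquad h_0(z)=(z-a)g_0(z)=\frac12-\frac{1-a^2}{2(1-az)},
\]
and let $I=\{z\in\T:|z-a|<(1-a)/\eta\}$. Then $m(I)=O(1-a)$. Moreover, $|h_0|\le\frac12$ on $\T$ and $|h_0-\frac12|\le\eta$ on $\T\setminus I$.

Define $k=\varphi(h_0)$ on $I$, and $k=c_1+c_2(z-a)/|z-a|$ on $\T\setminus I$. We want constants $c_1,c_2$ such that
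\begin{equation}\label{moments}
\int_\T k\,dm=\int_\T\frac{k}{z-a}\,dm=0 .
\end{equation}
We have $\int_\T(z-a)^{-1}dm=0$. As $a\to1$,
\[
\int_I\frac{dm}{|z-a|}=O(1),\qquad L:=\int_{\T\setminus I}\frac{dm}{|z-a|}\to\infty .
\]
So \eqref{moments} is a linear system of the form
\[
(1+o(1))\,c_1+O(1)\,c_2=o(1),\qquad O(1)\,c_1+L\,c_2=O(1).
\]
It is solvable for $a$ near $1$, and its solution tends to $0$. Choose $\rho_p$ so that $|c_1|+|c_2|\le\eta$ for $\rho_p<a<1$, and fix such an $a$.

By Lemma \ref{triangle}, on $\T\setminus I$ we can write $k=\sum_j\theta_j\,k_j(h_0)$, where the barycentric coordinates $\theta_j\ge0$ are continuous. Apply Lyapunov's theorem to the vectors $k_j(h_0)\,(1,(z-a)^{-1})$. It gives a partition $A_1,A_2,A_3$ of $\T\setminus I$ such that \eqref{moments} remains true when $k$ is replaced by $k_j(h_0)$ on each $A_j$. Define
\[
g(z,\zeta)=g_0(z)\exp\Bigl(\sum_{j=1}^3\mathbf 1_{A_j}(z)\log e_j(\zeta)\Bigr),\qquad\log e_j(0)=0,
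\]
and let $h=(z-a)g$. Then
\[
\int_{\T^2}\varphi(h)\,dm\,dm=\int_{\T^2}\frac{\varphi(h)}{z-a}\,dm\,dm=0 .
\]
These are James's conditions for the space spanned by $(z-a)g$ and $g$. Hence $z-a$ is the unique minimizer on $\mathcal P_1$ of the strictly convex function
\[
\mathcal L(q)=\int_{\T^2}|1-q(z)g(z,\zeta)|^p\,dm\,dm .
\]

Approximate each $\mathbf 1_{A_j}$, boundedly and almost everywhere, by its Fej\'er means $T_j$. Approximate each $\log e_j$ uniformly by its Taylor polynomials $P_j$, which vanish at $0$. For fixed $T_j$ and $P_j$, the sum $\sum_jT_j(z)P_j(z^n)$ is an analytic polynomial once $n$ is large. Furthermore, $\int_\T X(z,z^n)\,dm\to\int_{\T^2}X\,dm\,dm$ for every continuous $X$. A diagonal choice therefore gives uniformly bounded functions $f_n=g_0\exp(\text{polynomial})$ such that
\[
\|1-qf_n\|_p^p\to\mathcal L(q)\qquad\text{for all }q\in\mathcal P_1 .
\]
Each $f_n$ is analytic and zero-free near $\overline\D$, so it may be replaced by a Taylor polynomial without zeros in $\overline\D$. Pointwise convergence of convex functions on $\mathcal P_1$ is locally uniform. Hence the minimizers $q_{1,p}[f_n]$ converge to $z-a$.
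\end{proof}

Conjecture 4.3 of \cite{Six} asserts that if $f\in H^p$, $f(0)\neq0$, and $J$ is a non-constant inner function, then $\|1-Jf\|_p>\|1-cf\|_p$ for some $c\in\T$. Part (b) of the next result disproves it for every $p\ne2$.

\begin{Corollary}
Let $1<p<\infty$ and $p\ne2$.
\begin{enumerate}
\item[(a)] For each $n\ge1$ there is a polynomial $f$ without zeros in $\overline\D$ such that $q_{n,p}[f]$ has degree $n$ and has all its zeros in $\D$.
\item[(b)] There are a polynomial $f$ with $f(0)\ne0$ and a Blaschke factor $J$ such that $\|1-Jf\|_p<\|1-cf\|_p$ for every $c\in\C$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem \ref{zeros}, there is a polynomial $\tilde f$ without zeros in $\overline\D$ such that $q_{1,p}[\tilde f]=\gamma(z-a)$ with $\gamma\ne0$ and $a\in\D$.

For (a), take $f(z)=\tilde f(z^n)$. By uniqueness, $q_{n,p}[f]$ is invariant under rotation by $2\pi/n$. It is therefore a polynomial in $z^n$, and so equals $\gamma(z^n-a)$.

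For (b), take $J=(z-a)/(1-\bar az)$ and $f=\gamma(1-\bar az)\tilde f$, and use the uniqueness of $q_{1,p}[\tilde f]$.
\end{proof}

\section{Final Remarks and Open Problems}\label{final}

\begin{Remark}[Beyond the threshold]
When $p<1$ and $|J(0)|>t_p$, Theorem \ref{main} shows that the distance is not a function of $|J(0)|$ alone, and it gives the best bounds in terms of that quantity. It does not evaluate the distance for an individual $J$ in this range. We also leave open whether the nearest point is unique when $|J(0)|=t_p$.
\end{Remark}

\begin{Remark}[The zero-free disk]
Our construction places the zeros of OPAs near $\T$. We have not determined the infimum of $|a|$ over all zeros $a$ of non-trivial OPAs in $H^p$. It equals $1$ for $p=2$, and by Theorem \ref{zeros} it is less than $1$ for every other $p\in(1,\infty)$. It would be interesting to find its value, or its behavior as $p\to2$.
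\end{Remark}

\end{document}
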